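\documentclass{article}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathbb A}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\title{\bf The second strange term in random homogenization\\ of the $p$-Laplacian with obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We find the first correction to the homogenized obstacle problem for the $p$-Laplacian, $1<p\le n$, with lattice holes of critical size and random capacities. For $n\ge3$ and $p<n$, the energy contains a second strange term of order $\e^{n/(n-1)}$. It depends on the gradient of the limit and has the sign of $p-2$. For $p=n\ge3$ its order gains a logarithm. For independent capacities and a nondegenerate limit, we expand the solution itself, which gives the exact $L^1$ rate and a central limit theorem. We also show that this rate can fail for degenerate limits.

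\section{Introduction}

Let $D\subset\R^n$, $n\ge2$, be a bounded $C^2$ domain, let $1<p\le n$ and $f\in L^\infty(D)$. Let $\gamma_k=\gamma(k,\omega)$, $k\in\mathbf Z^n$, be a bounded, nonnegative, stationary ergodic process. The set $T_\e$ is the union of the closed balls with centers $x_k=\e k$ and $p$-capacities $\gamma_k\e^n$. To be precise, let $G_q$ be the radial function with
\[
|\nabla G_q|^{p-2}\nabla G_q=\tau_q:=-\frac{q\,y}{n\omega_n|y|^n}
\]
which vanishes at infinity if $p<n$, and on the unit sphere if $p=n$. The radius $a_k$ of the $k$-th hole is given by $G_{\gamma_k\e^n}(a_k)=1$, and there is no hole if $\gamma_k=0$. We study the minimizer $u^\e$ of
\[
\F(v)=\int_D\frac1p|\nabla v|^p-fv\,dx\qquad\text{among } v\in W_0^{1,p}(D)\text{ with } v\ge0\text{ on }T_\e .
\]

Tang [T] proved that $u^\e$ converges weakly, almost surely, to the minimizer $u_0\in W^{1,p}_0(D)$ of
\[
\F_0(v)=\F(v)+\frac{\alpha_0}p\int_Dv_-^p\,dx
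\]
for some constant $\alpha_0$. Throughout we set $\alpha_0=\E\gamma_0$, which is the correct value, and assume $\alpha_0>0$. The extra term goes back to Cioranescu and Murat [CiM] and, for nonlinear periodic problems, to Ansini and Braides [AB] among others. The random case $p=2$ is due to Caffarelli and Mellet [CM]. Later work has greatly relaxed the assumptions on the holes: see [GHV, S] for $p=2$, [SZZ] for $1<p<n$, and [F, DFZ] for fractional energies. These results identify the limit only. For random holes, the rates and fluctuation results that we know concern linear equations: Giunti [G] gives rates, Figari, Orlandi and Teta [FOT] and H\"ofer and Jansen [HJ] prove central limit theorems in dimension three, and Biskup and Fukushima [BF] treat eigenvalues.

In this article we determine the next term for the nonlinear problem. Write $p'=p/(p-1)$, $n'=n/(n-1)$ and $b=(n-p)/(n-1)$. The flux of a hole is comparable to the macroscopic flux at the distance
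\[
\delta=\e^{n'} ,
\]
and for $p\ne2$ the two interact there. This crossover is known in physics as the external field effect [BM]. For $n\ge3$ and $p<n$, its cost is the renormalized energy
\[
\kappa=\inf\Big\{\frac1p\int_{\R^n}\big(|\nabla P|^p-1-|\nabla G_1|^p\big)dy-c\Big\},
\]
where $c\in\R$, $P\in W^{1,p}_{loc}(\R^n\setminus\{0\})$, $P=G_1+c$ near $0$, and $P=y_1$ near infinity. Define a scale $\eta=\eta_\e$ and a functional $\G$ by
\[
\begin{array}{lll}
n\ge3,\ p<n:&\eta=\e^{n'},&\displaystyle\G(v)=\kappa\,\E[\gamma_0^{n'}]\int_Dv_-^{(p-1)n'}|\nabla v|^{b}dx;\\[3mm]
n\ge3,\ p=n:&\eta=\e^{n'}\log\frac1\e,&\displaystyle\G(v)=\frac{\E[\gamma_0^{n'}]}{(n\omega_n)^{1/(n-1)}}\int_Dv_-^n\Big(1-\frac1n\mathbf 1_{\{\nabla v=0\}}\Big)dx;\\[3mm]
n=2:&\eta=\e,&\G=0 .
\end{array}
\]
Let $\gamma^\e=\gamma_k$ on the cell $Q_k=x_k+\e[-\frac12,\frac12)^n$, and let $\F_\e(v)=\F(v)+\frac1p\int_D\gamma^\e v_-^p$. We write $o_P(\eta)$ for a quantity whose ratio to $\eta$ tends to $0$ in probability, and use $O_P$ similarly.

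Our main results are the following. The first makes no assumption on the rate of mixing.

\head{Theorem 1.1.}{\it The constant $\kappa$ is finite. It is negative for $p<2$, zero for $p=2$, and positive for $p>2$. Almost surely, $u^\e\rightharpoonup u_0$ in $W_0^{1,p}(D)$ and
\[
\F(u^\e)=\min_{W_0^{1,p}(D)}\F_\e+\eta\,\G(u_0)+o(\eta).
\]
When $p=n\ge3$, the last formula is asserted provided $|\{u_0<0,\ \nabla u_0=0\}|=0$.}

\head{Theorem 1.2.}{\it Let the $\gamma_k$ be independent. For every $1<p\le n$ and every $f\in L^\infty(D)$,
\[
\F(u^\e)-\F_0(u_0)=\eta\,\G(u_0)+\frac1p\int_D(\gamma^\e-\alpha_0)(u_0)_-^p\,dx+o_P(\eta).
\]
The middle term, divided by $\e^{n/2}$, converges in law to a centered Gaussian of variance $p^{-2}\operatorname{Var}\gamma_0\int(u_0)_-^{2p}$. Suppose that $(u_0)_-\not\equiv0$, and that either $n\ge3$ and $p\ne2$, or $n\le3$ and $\operatorname{Var}\gamma_0>0$. Then $\|u^\e-u_0\|_{L^1}$ is not $o_P(\eta)$.}

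\medskip
Next we expand the solution. Here $u_0$ has critical points, at which the linearized equation degenerates. We assume:

\medskip\noindent
(N)\quad $u_0<0$ in $D$. The flux $\sigma_0=|\nabla u_0|^{p-2}\nabla u_0$ is Lipschitz on $\overline D$, its zero set $Z$ is a finite subset of $D$, and $|\sigma_0|\ge c\dist(\cdot,Z)$ for some $c>0$.

\medskip\noindent
For $p=2$, the last condition says that the critical points are nondegenerate. For every $p$, (N) holds if $D$ is a ball, $f=-1$ and $\alpha_0$ is small, as one sees by integrating the radial equation. Let $\A$ be the derivative of $\xi\mapsto|\xi|^{p-2}\xi$ at $\nabla u_0$, and set
\[
L\psi=-\dv(\A\nabla\psi)+(p-1)\alpha_0|u_0|^{p-2}\psi .
\]
We invert $L$ in the space $H$ of functions $\psi\in W^{1,2}_{loc}(\overline D\setminus Z)$ which vanish on $\partial D$ and have $\|\psi\|_H^2=\int|\nabla u_0|^{p-2}|\nabla\psi|^2+\psi^2<\infty$. Let $\G'(u_0)$ be the first variation of $\G$ at $u_0$, with the indicator omitted if $p=n$.

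\head{Theorem 1.3.}{\it Let $1<p\le n$, let the $\gamma_k$ be independent, and assume {\rm(N)}. Define $u_1,\Xi^\e\in H$ by
\[
Lu_1=-\G'(u_0),\qquad L\Xi^\e=(\gamma^\e-\alpha_0)|u_0|^{p-1}.
\]
Then
\[
\|u^\e-u_0-\eta u_1-\Xi^\e\|_{L^1(D)}=o_P(\eta),\qquad \|u^\e-u_0\|_{L^1(D)}=O_P(\eta).
\]
If $n\ge4$ or $p=n=3$, then $\eta^{-1}(u^\e-u_0)\to u_1$ in $L^1(D)$, in probability. If $n=2$ or $p<n=3$, then for each $z\in L^\infty(D)$ the variable $\eta^{-1}\int z(u^\e-u_0)$ converges in law to a Gaussian with mean $\int zu_1$ and variance $\operatorname{Var}\gamma_0\int|u_0|^{2p-2}(L^{-1}z)^2$.}

\medskip
In the cases listed at the end of Theorem 1.2, $\eta$ is therefore the exact rate. For $n=3$, $p\neq2,3$, the second strange term has the size of the fluctuations and shifts their mean. It is natural to hope that the rate $\eta$ holds for every $f$. This is false.

\head{Theorem 1.4.}{\it Let $n\ge3$, $2-\frac1n<p\le n$, $p\ne2$, and $\gamma_k\equiv\alpha_0$. There is $f\in L^\infty(D)$ with $\limsup_{\e\to0}\eta^{-1}\|u^\e-u_0\|_{L^1}=\infty$.}

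\medskip
We do not claim that (N) is the weakest possible hypothesis. In particular, Theorem 1.3 does not cover limits which change sign, while Theorems 1.1 and 1.2 do. For $p=2$, $n\ge4$, the correction vanishes and we obtain only the bound $o_P(\eta)$.

\section{Proof of the Main Theorems}

The theorems rest on two lemmas. The first is proved by matching a competitor with a flux, as in the hypercircle method of Prager and Synge. The second uses an adjoint problem, as in the duality argument of Aubin and Nitsche.

\head{Key Lemma I.}{\it The constant $\kappa$ has the properties stated in Theorem 1.1, and $u^\e\to u_0$ in $L^1(D)$ almost surely. Moreover
\[
\F(u^\e)=\F_\e(u)+\eta\,\G(u_0)+\text{remainder}
\]
in each of the following cases.

{\rm(a)} $u$ minimizes $\F_\e$, and the proviso of Theorem 1.1 holds. The remainder is $o(\eta)$ almost surely.

{\rm(b)} $u=u_0$, and the $\gamma_k$ are independent. The remainder is $o_P(\eta)$, and is $o(\eta)$ if $\gamma_k$ is constant.}

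\head{Key Lemma II.}{\it Under the assumptions of Theorem 1.3, $L:H\to H^*$ is invertible and $\G'(u_0)\in H^*$. Put $\mathcal N(\psi)=\int(\gamma^\e-\alpha_0)|u_0|^{p-1}\psi$ and $\bar\e=\e^{\min(n,3)/2}$. Then $\sup_{|z|\le1}|\mathcal N(L^{-1}z)|=O_P(\bar\e)$, and
\[
\sup_{|z|\le1}\Big|\int_Dz(u^\e-u_0)-\mathcal N(L^{-1}z)+\eta\,\G'(u_0)L^{-1}z\Big|=o_P(\eta).
\]}

\head{Proof of Theorems 1.1 and 1.2:}
Since $u^\e$ is bounded in $W_0^{1,p}$, Theorem 1.1 follows from case (a). Case (b) gives the expansion in Theorem 1.2, and Lindeberg's theorem gives the Gaussian limit. The admissible functions form a cone, so $\F(u^\e)=-\frac1{p'}\int fu^\e$, and likewise $\F_0(u_0)=-\frac1{p'}\int fu_0$. Hence
\[
\|f\|_\infty\|u^\e-u_0\|_{L^1}\ge p'\,|\F(u^\e)-\F_0(u_0)|.
\]
In the listed cases, the right side divided by $\eta$ has a nonzero limit in law. \hfill$\Box$

\head{Proof of Theorem 1.3:}
By the symmetry of $L$, Key Lemma II says that $\|\Xi^\e\|_{L^1}=O_P(\bar\e)$ and that the expansion holds. If $n\ge4$ or $p=n=3$, then $\bar\e=o(\eta)$. Otherwise $\eta=\e^{n/2}$, and Lindeberg's theorem applies to $\int z\,\Xi^\e=\mathcal N(L^{-1}z)$ because $L^{-1}z\in L^2$. \hfill$\Box$

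\head{Proof of Theorem 1.4:}
Call $\psi(x)=\int_{|x-x_0|}^\infty\chi(s)^{1/(p-1)}ds$ a bump if $0\le\chi\in C_c^\infty(0,\infty)$ and $\chi\not\equiv0$. A bump is constant near $x_0$, and $\Delta_p\psi$ is bounded. Let $\mathcal C$ be the set of $f\in L^\infty$ for which $u_0[f]$ is a negative constant on some ball. It is nonempty, since we may prescribe $u_0=-\psi$.

Suppose the theorem is false. The closed sets
\[
\{f:\ \|u^\e[f]-u_0[f]\|_{L^1}\le j\eta\text{ for all }\e<1/j\},\qquad j=2,3,\dots,
\]
then cover the closure of $\mathcal C$. By Baire's theorem, one of them contains a relative neighborhood of some $f\in\mathcal C$. Let $u_0[f]=-m_0<0$ on a ball, and take a bump $\psi$ supported in that ball. For small $t\geq0$, the function $u_0+t\psi$ is the homogenized solution for
\[
f_t=f-t^{p-1}\Delta_p\psi-\alpha_0\big[(m_0-t\psi)^{p-1}-m_0^{p-1}\big]\in\mathcal C .
\]
The difference of the two minimal energies has $t$-derivative $-\int\partial_tf_t\,(u^\e[f_t]-u_0[f_t])$. Integrating in $t$, dividing by $\eta$ and using Key Lemma I(b), we get
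\[
|\G(u_0+t\psi)-\G(u_0)|\le C(t+t^{p-1}).
\]
By the definition of $\G$, the left side is at least $ct^b$ for small $t>0$, also when $p=n$ and $b=0$. But $p>2-\frac1n$ gives $b<\min(1,p-1)$, a contradiction. \hfill$\Box$

\section{Proof of Key Lemma I}

The proof has four steps.

{\bf Step 1:} Estimate the oscillation of the macroscopic solution on the cells.

{\bf Step 2:} Solve the cell problem which defines $\kappa$.

{\bf Step 3:} Construct a corrector and a flux with a small duality gap.

{\bf Step 4:} Compute the energy of the corrector.

\subsection{Notation and regularity}

Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ do not depend on $\e$, on $k$, or on the parameter $\theta\in(0,1]$ introduced below. The symbol $o(\cdot)$ refers to $\e\to0$ with $\theta$ fixed, uniformly in $k$. Put $\beta=\min(2,p')$. Then
\[
\delta^{n-1}=\e^n,\qquad\delta\le\eta,\qquad\e^\beta=o(\eta).
\]
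Let $W(\xi)=|\xi|^p/p$, $W^*(\sigma)=|\sigma|^{p'}/p'$, $A=\nabla W$, $V(\xi)=|\xi|^{(p-2)/2}\xi$, and
\[
\Gamma(\xi,\sigma)=W(\xi)+W^*(\sigma)-\xi\cdot\sigma,\qquad\varphi_a(t)=(a+t)^{p-2}t^2,\qquad\varphi_a^*(t)=(a+t)^{p'-2}t^2 .
\]
We use the standard relations (see [DE] and [BCDKS, Section 2.1])
\begin{gather}
\begin{split}
\Gamma(\xi,A(\zeta))&\simeq|V(\xi)-V(\zeta)|^2\simeq(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\\
&\simeq\varphi_{|\zeta|}(|\xi-\zeta|)\simeq\varphi^*_{|A(\zeta)|}(|A(\xi)-A(\zeta)|),
\end{split}\label{eq:V}\\
st\le\vartheta\varphi_a(t)+C_\vartheta\varphi^*_{a^{p-1}}(s),\qquad
\varphi^*_{|A(\xi)|}(t)\lesssim\varphi^*_{|A(\zeta)|}(t)+|V(\xi)-V(\zeta)|^2 .\label{eq:young}
\end{gather}
Here $\vartheta>0$ is arbitrary, and $\vartheta$ and $C_\vartheta$ may be interchanged. From \eqref{eq:V},
\begin{equation}\label{eq:tri}
\Gamma(\xi+\xi',\sigma+\sigma')\lesssim\Gamma(\xi,\sigma)+\varphi_{|\xi|}(|\xi'|)+\varphi^*_{|\sigma|}(|\sigma'|).
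\end{equation}
Also $\varphi_a^*(t)\lesssim t^{p'}$ if $p\ge2$, and $\varphi_a^*(t)\lesssim t^{p'}+a^{p'-2}t^2$ if $p<2$.

Let $\chi_r$ be a radial cutoff, equal to $1$ on $B_r$ and supported in $B_{2r}$. We need three ways of building vector fields.
\begin{itemize}
\item The field $F[\phi](y)=y\int_0^1s^{n-1}\phi(sy)\,ds$ has divergence $\phi$, and $|F[\phi]|\le|y|\sup|\phi|$.
\item Let $\phi$ have mean zero on a Lipschitz domain $O$ of fixed shape and size $r$. Bogovskii's formula [Ga, Section III.3] gives a field $\mathcal B\phi$ which vanishes outside $O$, has divergence $\phi\mathbf 1_O$, and satisfies $|\mathcal B\phi(y)|\lesssim\int_O|\phi(y')||y-y'|^{1-n}dy'$. Thus $\sup|\mathcal B\phi|\lesssim r\sup|\phi|$, and by Jensen's inequality $\int\varphi^*_a(|\mathcal B\phi|)\lesssim\int\varphi_a^*(r|\phi|)$.
\item If $\dv Y=0$ in $B_{2r}$, let $[Y]_r=\chi_rY-\mathcal B(Y\cdot\nabla\chi_r)$, with $O=B_{2r}\setminus B_r$. This field is divergence free, equals $Y$ in $B_r$, vanishes outside $B_{2r}$, and is bounded by $C\sup|Y|$.
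\end{itemize}

We treat cases (a) and (b) together. Put $m=u_-$, $\sigma=A(\nabla u)$ and $h=\gamma^\e m^{p-1}$. In case (a) let $N=0$. In case (b) let $N$ be the Newtonian field in $\R^n$ with $\dv N=(\alpha_0-\gamma^\e)m^{p-1}\mathbf 1_D$. In both cases
\[
-\dv(\sigma+N)=f+h\quad\text{in }D.
\]
Let $\bar w\in W_0^{1,p}(D)$ solve $-\Delta_p\bar w=\|f\|_\infty$. By comparison, $|u|$ and $|u^\e|$ are at most $\bar w\le C\dist(\cdot,\partial D)$. So $\Delta_pu$ is bounded, and $u$ is bounded in $C^{1,\alpha}(\overline D)$ by [L]. By the ergodic theorem, almost surely $\gamma^\e\rightharpoonup\alpha_0$ and $(\gamma^\e)^{n'}\rightharpoonup\E\gamma_0^{n'}$ weakly-$*$. Hence $u\to u_0$ in $C^1(\overline D)$, and $N\to0$ uniformly. We work on this event.

In case (b), $N(x)$ is a sum of bounded independent centered terms, of sizes $O(\e(1+|k-x/\e|)^{1-n})$. Near a cell, $N$ is harmonic up to an error $O(\e)$. Hoeffding's inequality therefore gives, for each $r\geq1$,
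\begin{equation}\label{eq:mom}
\big(\E\sup\nolimits_{Q_k}|N|^r\big)^{1/r}\le C_r\e\quad(n\ge3),\qquad\le C_r\e\sqrt{\log(1/\e)}\quad(n=2).
\end{equation}
In particular $\mathcal R=\sum_k\e^n\sup_{Q_k}|N|^\beta$ satisfies $\E\mathcal R=o(\eta)$. All sums over $k$ run over cells meeting $D$.

A cell is \emph{inner} if $B_{4\sqrt n\e}(x_k)\subset D$, and a \emph{boundary cell} otherwise. For an inner cell set $u_k=u(x_k)$, $\xi_k=\nabla u(x_k)$ and
\begin{gather*}
t_k=\Big(\fint_{Q_k}m^{p-1}\Big)^{1/(p-1)},\qquad q_k=\gamma_k\e^nt_k^{p-1}=\int_{Q_k}h,\qquad o_k=\sqrt n\,\e\sup_{Q_k}|\nabla u|,\\
s_k=\sup_{Q_k}|\sigma|+C_0\e,\qquad N_k=\sup_{Q_k}|N|+\osc_{Q_k}\sigma+\e .
\end{gather*}
The constant $C_0$ is fixed below. When working in one cell, we drop the index $k$ where no confusion is possible, and use the coordinate $y=x-x_k$.

\head{Proposition A.}{\it Summing over inner cells, $\sum\e^n(\osc_{Q_k}\sigma)^2\lesssim\e^2$ and $\sum\e^n\varphi_{|u_k|}(o_k)\lesssim\e^2$. In each inner cell,
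\begin{equation}\label{eq:shift}
\varphi^*_{|\sigma|}(r)\lesssim\varphi^*_s(r)+\varphi_s^*(N_k)\quad(r\ge0),\qquad\e\osc_Q\nabla u\lesssim\varphi_s^*(N_k).
\end{equation}}

\head{Proof:}
By [CiMa, Theorem 2.4], $\|\sigma\|_{W^{1,2}(D)}\le C\|\Delta_pu\|_{L^2}$. Let $\mathrm{ex}(B)=(\fint_B|\sigma-(\sigma)_B|^\beta)^{1/\beta}$. Apply [BCDKS, Proposition 2.1] with the datum $F[\Delta_pu]$. It gives $\mathrm{ex}(B_{cr})\le\frac12\mathrm{ex}(B_r)+Cr$ for balls $B_r\subset D$ and a fixed $c\in(0,1)$. Iteration and Poincar\'e's inequality yield
\[
\osc_{Q_k}\sigma\lesssim\e+\e\Big(\fint_{B_{4\sqrt n\e}(x_k)}|\nabla\sigma|^2\Big)^{1/2},
\]
which proves the first bound.

The second bound is clear for $p\ge2$, so let $p<2$. Testing the equation with a truncation of $u$ gives $\int_{\{|u|<r\}}|\nabla u|^p\lesssim r$. Since $\sup_Q|\nabla u|^p\lesssim\fint_Q|\nabla u|^p+(\osc_Q\sigma)^2$, we obtain $\sum_{|u_k|\le r}\e^n\sup_{Q_k}|\nabla u|^p\lesssim r$ for $r\ge\e$. The cells with $r/2<|u_k|\le r$ thus contribute $O(\e^2r^{p-1})$, and those with $|u_k|\le\e$ contribute $O(\e^{p+1})$. Now sum over dyadic $r$.

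Finally, \eqref{eq:shift} follows from $|\sigma|+\osc_Q\sigma+\e\simeq s$ on $Q$. \hfill$\Box$

\subsection{The cell problem}

In this subsection $n\ge3$ and $p<n$. Let $\xi\ne0$ and $q>0$. A \emph{profile} is a function $P\in W^{1,p}_{loc}(\R^n\setminus\{0\})$ with $P=G_q+c(P)$ near $0$ and $P=\xi\cdot y$ near infinity. Its energy is
\[
I(P)=\int\big[W(\nabla P)-W(\xi)-W(\nabla G_q)\big]dy-q\,c(P).
\]
A \emph{flux} is a field $S$ with $S=\tau_q$ near $0$, such that $S-\xi-\tau_q$ is a compactly supported, divergence free $L^{p'}$ field. The integral $\int\Gamma(\nabla P,S)$ is finite, since the integrand vanishes near $0$ and is $O(|y|^{2-2n})$ at infinity. For two profiles, $\int S\cdot\nabla(P-P')=q(c(P)-c(P'))$, so
\begin{equation}\label{eq:IP}
I(P)-I(P')=\int\Gamma(\nabla P,S)-\int\Gamma(\nabla P',S).
\end{equation}
Hence $K(\xi,q)=\inf I$ is finite.

Let $\mathbf e=\nabla y_1$ and $\lambda=(q/|\xi|^{p-1})^{1/(n-1)}$. Up to a rotation, the maps $P\mapsto\lambda|\xi|P(\cdot/\lambda)$ and $S\mapsto|\xi|^{p-1}S(\cdot/\lambda)$ carry profiles and fluxes for $(\mathbf e,1)$ to those for $(\xi,q)$. They multiply $I$ and $\int\Gamma$ by $q^{n'}|\xi|^b$. In particular
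\[
K(\xi,q)=\kappa\,q^{n'}|\xi|^b .
\]

\head{Proposition B.}{\it {\rm(i)} $\kappa$ has the sign of $p-2$.

{\rm(ii)} For each $\theta>0$ there are $r_*\le\frac12$, $R_*\ge4$, and a profile and a flux for $(\mathbf e,1)$ with the following properties. Both $\nabla P$ and $S$ are bounded away from the origin. We have $P=G_1+c(P)$ in $B_{r_*}$ and $P=y_1$ outside $B_{R_*}$, and
\[
\int\Gamma(\nabla P,S)\le\theta,\qquad I(P)\le\kappa+\theta .
\]
Moreover, let $P_{\xi,q}$ be the rescaled profile. Let $\dot P$ be locally Lipschitz off the origin, equal to $\frac{\dot q}{(p-1)q}G_q+$const in $B_{r_*\lambda}$, and equal to $\dot\xi\cdot y$ outside $B_{R_*\lambda}$. Then
\begin{equation}\label{eq:env}
\frac d{d\ell}\Big|_{\ell=0}I(P_{\xi,q}+\ell\dot P)=DK(\xi,q)[\dot\xi,\dot q]+O\Big(\theta q^{n'}|\xi|^b\Big(\frac{|\dot\xi|}{|\xi|}+\frac{|\dot q|}q\Big)\Big),
\end{equation}
where $I$ is taken with the parameters $(\xi,q)$ of its argument.}

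\head{Proof:}
(i) For $1<r\le2$, concavity gives $\frac12(|X+Y|^r+|X-Y|^r)\le(|X|^2+|Y|^2)^{r/2}$. Take $P=(1-\chi_\varrho)y_1+(G_1-G_1(R))_+$, whose two terms have even and odd gradients. Symmetrize in $y$, and let $\varrho\to0$, $R\to\infty$. For $p\le2$ this gives
\[
\kappa\le\frac1p\int\big[(1+|\nabla G_1|^2)^{p/2}-1-|\nabla G_1|^p\big]dy .
\]
For any profile, integrate $W(\nabla P)\ge(\mathbf e+\tau_1)\cdot\nabla P-W^*(\mathbf e+\tau_1)$ over $B_R\setminus B_\varrho$. For small $\varrho$ and large $R$, the linear term integrates to $|B_R|+G_1(\varrho)+c(P)$. Also, $W(\nabla G_1)+W^*(\tau_1)$ integrates to $G_1(\varrho)-G_1(R)$. Symmetrizing again, we get for $p\ge2$
\[
\kappa\ge\frac1{p'}\int\big[1+|\tau_1|^{p'}-(1+|\tau_1|^2)^{p'/2}\big]dy .
\]
The first integrand is negative for $p<2$, the second is positive for $p>2$, and both vanish for $p=2$.

(ii) We first show that $\int\Gamma$ can be made arbitrarily small. Fix a pair $(P_0,S_0)$ which equals $(G_1,\tau_1)$ in $B_1$ and $(y_1,\mathbf e+\tau_1)$ outside $B_2$. For a large integer $J$, minimize $\int\Gamma(\nabla P_0+\nabla\zeta,S_0)$ over $\zeta\in W_0^{1,p}(B_{4^J})$ which are constant on $B_{4^{-J}}$. In $B_{4^J}\setminus B_{4^{-J}}$, the field $Y=A(\nabla P_0+\nabla\zeta)-S_0$ is divergence free and has zero flux through spheres.

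The minimum is bounded independently of $J$. So there are dyadic annuli $O_-\subset B_{2^{-J}}\setminus B_{4^{-J}}$ and $O_+\subset B_{4^J}\setminus B_{2^J}$ on which the integral is $O(1/J)$. On $O_\pm$, $|\nabla P_0|$ is comparable to a constant $a_\pm$, and \eqref{eq:V} gives
\[
\int_{O_\pm}\varphi_{a_\pm}(|\nabla\zeta|)+\varphi^*_{a_\pm^{p-1}}(|Y|)\to0\qquad\text{as }J\to\infty .
\]
Let $\chi$ be a radial cutoff which equals $1$ between the annuli and falls to $0$ across each of them. Replace $\zeta$ by $\chi\zeta+(1-\chi)(\zeta)_{O_\pm}$, using on each side the corresponding mean, and subtract $(\zeta)_{O_+}$ everywhere. Adding the result to $P_0$ gives a profile $P'$. Put $S=S_0+\chi Y-\mathcal B(Y\cdot\nabla\chi)$, with $\mathcal B$ applied on each annulus.

Then $\Gamma(\nabla P',S)$ vanishes between the annuli and on the inner side of $O_-$. Its integral beyond $O_+$ tends to $0$. Its integral over $O_\pm$ tends to $0$ by \eqref{eq:tri}, Poincar\'e's inequality and the bound for $\mathcal B$. After mollifying $S-S_0$, we may assume that $S$ is bounded away from the origin. By \eqref{eq:IP}, $\int\Gamma(\nabla P,S)$ is also small for every profile whose energy is close to $\kappa$.

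Now let $K_{r,R}(\xi,q)$ be the minimum of $I$ over profiles having the prescribed forms in $B_r$ and outside $B_R$. This is a strictly convex problem on an annulus. Its minimizer is Lipschitz there by [L], and depends continuously in $W^{1,p}$ on $(\xi,q)$. So $K_{r,R}$ is $C^1$. By scaling, $K_{r,R}(\xi,q)=q^{n'}|\xi|^b\,\mathsf k(r/\lambda,R/\lambda)$, and $\mathsf k(r,R)\to\kappa$ as $r\to0$, $R\to\infty$.

Apply the mean value theorem to $\lambda\mapsto\mathsf k(r/\lambda,R/\lambda)$ on $[1,2]$. We find $(r_*,R_*)$ such that $\mathsf k(r_*,R_*)-\kappa$, and the derivative of $\mathsf k(r_*/\lambda,R_*/\lambda)$ at $\lambda=1$, are as small as we wish. Let $P$ be the corresponding minimizer. The energy $I(P_{\xi,q}+\ell\dot P)$ is at least $K_{r_*\lambda,R_*\lambda}$ at the perturbed parameters, with equality at $\ell=0$. The two derivatives at $\ell=0$ therefore agree, and this gives \eqref{eq:env}. \hfill$\Box$

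\subsection{The corrector and the flux}

Put $g_k=\min(1,G_{\gamma_k\e^n})$ and $w_k=(2g_k-1)_+$, with $w_k=0$ if $\gamma_k=0$. Then
\[
\int|\nabla w_k|^p\lesssim\e^n,\qquad|\{w_k>0\}|\lesssim\e^{n+p}.
\]
Call an inner cell \emph{active} if $q_k>0$. In an active cell define $\rho$ and $\tau$ by
\[
\rho^{n-1}=\gamma_k\e^n(t+\theta)^{p-1}/s,\qquad\tau=A(t\nabla g)=\tau_q\mathbf 1_{\{|y|>a\}} .
\]
We fix $C_0$ so large that $\rho\le\e/16$. We have $|\tau|\lesssim s(\rho/|y|)^{n-1}$ and $\dv\tau=-q\nu$, where $\nu=\nu_k$ is the uniform probability measure on the boundary of the hole.

If $n=2$ or $p=n$, we always take $\theta=1$. For $p<n$ we have $t\,g(\rho)\lesssim\rho s^{p'-1}\lesssim\delta$ and $g(\rho)\lesssim\delta/\theta$. For $p=n$ we have $g(\rho)\lesssim\delta\log\frac1\e$. In particular $w_k$ is supported in $B_\rho$ for small $\e$. Put
\[
R_k=s^{p'}\rho^n\quad(n\ge3),\qquad R_k=s^{p'}\rho^2\log(\e/\rho)\quad(n=2),
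\]
and $R_k=0$ in cells which are not active. Then
\begin{equation}\label{eq:R}
R_k\lesssim\e^n\delta\,(t+\theta)^{(p-1)n'}s^{p'-n'},\quad\text{with an extra factor }\log\tfrac1\e\text{ if }n=2 .
\end{equation}

We now define the corrector $U$. In cells which are not active, $U=u$. An active cell is treated in one of two ways. In a \emph{plain} cell,
\[
U=u-\chi_\rho(u-u_k)+t\,(g-g(\rho))_+,\qquad c_k=-t\,g(\rho).
\]
A cell may instead be \emph{fine} if $n\ge3$, $p<n$, $t_k\ge\theta$ and $|\xi_k|\ge\theta$. Let $(P_k,S_k)$ be the pair of Proposition B, rescaled to $(\xi_k,q_k)$. For small $\e$ we have $\frac12\le\rho/\lambda\le2$ and $\lambda\le C_\theta\delta$. Outside the hole we put
\[
U=u-\chi_\rho(u-u_k-\xi\cdot y)+P_k-\xi\cdot y,\qquad c_k=c(P_k),
\]
and we extend $U$ by a constant inside. Here $|c_k|\le C_\theta\delta$. In both cases $U=u$ outside $B_{\e/8}$, and $U=u_k+tg+c_k$ on the support of $w_k$.

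The \emph{plain corrector} has no fine cells. The \emph{refined corrector} has a fine cell wherever this is allowed. For either one, the function
\[
\hat U=U+\sum_{\text{active}}d_kw_k+\sum_{\text{boundary}}m\,w_k,\qquad d_k=-(u_k+t_k+c_k),
\]
is admissible, and it vanishes on the holes of active cells. In an active cell $-t$ is a value of $u$ on $\overline Q$, so $|u_k+t|\le o_k$.

We collect the small errors as follows. In an inner cell put
\[
E_k=\e^n\big[\varphi^*_{s_k}(N_k)+\varphi_{|u_k|}(o_k)+\varphi_{t_k}(|c_k|)+\delta^2\big],
\]
with $c_k=0$ if the cell is not active. In a boundary cell start from $E_k=0$. In every cell within a distance $C\e$ of $\partial D$, add $\e^{n+1}+\e^n\sup_{Q_k}|N|^\beta$ to $E_k$. Proposition A gives
\begin{equation}\label{eq:E}
\sum_kE_k\le C\mathcal R+o(\eta).
\end{equation}

\head{Proposition C.}{\it There is a field $\Sigma\in L^{p'}(D)$ with $-\dv\Sigma=f+\mu$, where $\mu=\sum_{\text{active}}q_k\nu_k$, such that
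\[
\mathcal D_k:=\int_{Q_k\cap D}\Gamma(\nabla U,\Sigma)+\Gamma(\nabla\hat U,\Sigma)\lesssim
\begin{cases}\theta\delta^n+o(\delta^n)+E_k&\text{in fine cells},\\ R_k+E_k&\text{in all other cells}.\end{cases}
\]}

\head{Proof:}
In an active cell, take $\chi_{\e/8}(\tau+F[h])$ and correct it by $\mathcal B$ on $Q\setminus B_{\e/8}$. This gives a field $T$, vanishing outside $Q$, with
\[
\dv T=h\mathbf 1_Q-q\nu,\qquad|T-\tau|\lesssim|y|\ \text{ in }Q .
\]
The field $Y=\sigma+N+F[f+h]$ is divergence free in $Q$. Put
\[
\Sigma=\sigma+N+T-[Y]_\rho\quad\text{(plain)},\qquad
\Sigma=\sigma+N+T-[Y-A(\xi)]_\rho+S_k-A(\xi)-\tau_q\quad\text{(fine)}.
\]
For general $\xi$, a flux $S_k$ equals $A(\xi)+\tau_q$ near infinity (for $\xi=\mathbf e$ this is the form used above), so the last three terms form a compactly supported divergence free field. In the other cells put $\Sigma=\sigma+N$.

It remains to remove $h$ from the boundary cells. Each of them lies in a ball of radius $C\e$ which contains a volume $\e^n$ outside $D$. Using $\mathcal B$ in these balls, we add a field of size $O(\e)$, supported within $C\e$ of $\partial D$. Since $\int_{Q_k}|\Sigma|^{p'}\lesssim\e^n$, this costs $O(\e^{n+\beta})\lesssim E_k$ in each cell concerned, by \eqref{eq:tri}.

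Consider a plain cell. Outside $B_{2\rho}$ we have $U=u$ and $|\Sigma-\sigma|\lesssim|\tau|+N_k$. We apply the following consequence of \eqref{eq:shift}:
\begin{equation}\label{eq:tail}
\int_{Q\setminus B_\rho}\varphi^*_{|\sigma|}(\hat\tau+N_k)\lesssim R_k+E_k,\qquad\hat\tau:=s(\rho/|y|)^{n-1}+\e .
\end{equation}
In $B_{2\rho}\setminus B_\rho$, both $|A(\nabla U)|$ and $|\Sigma|$ are $O(s+N_k)$, which again costs $O(R_k+E_k)$. In $B_\rho$ we have $A(\nabla U)=\tau$ and $\Sigma=\tau+O(|y|)$. We claim that
\begin{equation}\label{eq:core}
\int_{B_\rho}\varphi^*_{|\tau|}(|y|)\lesssim(\e/s)R_k+\e^n\delta^2 .
\end{equation}
Indeed, $\int_{B_\rho}|y|^{p'}\lesssim(\e/s)^{p'}R_k$. For $p<2$ we must also bound $\int_{B_\rho}|\tau|^{p'-2}|y|^2$. If $(n-1)(p'-2)<n+2$, this is $O(s^{p'-2}\rho^{n+2})$. Otherwise we use $|\tau(a)|\lesssim a^{1-p}$ to get $|\tau|^{p'-2}\lesssim a^{p-2}(a/|y|)^{n+3-p}$. The integral is then $O(a^{n+1})$, and $a^{n+1}=a^{n-p}a^{p+1}\lesssim\e^n\delta^2$. This proves \eqref{eq:core}.

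Consider a fine cell. Choose $\varrho=\varrho(\theta)\le\frac14$ so that $(P,S)$ has its prescribed forms in $B_\varrho$ and outside $B_{1/\varrho}$. In $B_{\varrho\lambda}$, \eqref{eq:core} gives $o(\delta^n)$. In $B_{\lambda/\varrho}\setminus B_{\varrho\lambda}$, the fields $\nabla P_k$ and $S_k$ are bounded by $C_\theta$, and $(\nabla U,\Sigma)=(\nabla P_k,S_k)+o(1)$. In the rest of the cell, \eqref{eq:shift} gives
\[
\Gamma(\nabla U,\Sigma)\lesssim s^{p'-2}|\tau|^2+\varphi^*_s(N_k)\lesssim\Gamma(\nabla P_k,S_k)+\varphi_s^*(N_k).
\]
Since $\int\Gamma(\nabla P_k,S_k)\lesssim\theta\delta^n$, the bound for $U$ follows. In cells which are not active it is immediate.

Finally we pass from $U$ to $\hat U$ by \eqref{eq:tri}. In an active cell, homogeneity gives
\begin{equation}\label{eq:w}
\int\varphi_{|\nabla U|}(|d\,\nabla w_k|)\lesssim\e^n\varphi_t(|d|)\qquad(d\in\R),
\end{equation}
which is $O(E_k)$ for $d=d_k$. In a boundary cell $m\lesssim\e$, so the cost is $O(|\{w_k>0\}|+\e^p\int|\nabla w_k|^p)=O(\e^{n+p})$. \hfill$\Box$

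\medskip
By \eqref{eq:R} and \eqref{eq:E}, the total gap $\mathcal D=\sum\mathcal D_k$ satisfies, for some $c>0$,
\begin{equation}\label{eq:D}
\mathcal D\le C\mathcal R+o(\eta)+\begin{cases}0&\text{if $n=2$ or $p=n$},\\ C\eta&\text{for the plain corrector, if $n\ge3$, $p<n$},\\ C\theta^c\eta&\text{for the refined corrector}.\end{cases}
\end{equation}
The same bounds hold for the sum of $R_k$ over plain cells. In the last line we used that a plain cell of the refined corrector has $t_k<\theta$ or $s_k\le\theta^{p-1}+o(1)$, and that $p'>n'$.

For every $v\in W_0^{1,p}(D)$,
\[
\F(v)-\mu(v)=\int\Gamma(\nabla v,\Sigma)-\int W^*(\Sigma).
\]
We have $\F(u^\e)\le\F(\hat U)$, $\mu(\hat U)=0$ and $\mu(u^\e)\ge0$. Consequently
\begin{equation}\label{eq:main}
|\F(u^\e)-\F(U)+\mu(U)|\le\mathcal D,\qquad\sum_ke_k\lesssim\mathcal D,
\end{equation}
where
\[
e_k=\int_{Q_k\cap D}|V(\nabla u^\e)-V(\nabla U)|^2+q_k\nu_k(u^\e),
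\]
and the last term is present only in active cells.

\subsection{The energy of the corrector}

For $r\le\e$ we have
\begin{equation}\label{eq:g}
\int(g-g(r))_+=\frac1n\int_{B_r}|y||\nabla g|\lesssim\e^n(\delta^{1+1/p'}+\e^\beta)=o(\eta)\e^n .
\end{equation}
Here we used H\"older's inequality in $B_\delta$, and $|\nabla g|\lesssim(\delta/|y|)^{(n-1)(\beta-1)}$ outside. Also $\rho^{n+1}s^{p'-1}\lesssim\e^{n+2}s^{p'-2}\lesssim E_k$. Therefore
\begin{equation}\label{eq:L1}
\|U-u\|_{L^1}\le C\mathcal R+o(\eta).
\end{equation}
Together with \eqref{eq:main}, this shows that $u^\e\to u_0$ in $L^1$.

Direct integration in an active cell gives
\[
\int_QW(\nabla U)-W(\nabla u)=\begin{cases}\frac1pq(t+c_k)+O(R_k)&\text{(plain)},\\[1mm] \frac1pqt+I(P_k)+qc_k+o(\delta^n)&\text{(fine)},\end{cases}
\]
while $\nu(U)=u_k+t+c_k$. Expand $r\mapsto r_-^p/p$ at $-t$, and use $|\fint_Qu-u_k|\lesssim\e\osc_Q\nabla u$ and \eqref{eq:shift}. We obtain
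\[
\frac1p\int_Q\gamma^\e m^p=\frac1pqt-q(u_k+t)+O(E_k).
\]
The boundary cells contribute $O(\e^{1+p})$ to $\int\gamma^\e m^p$. Summing, we find
\[
\F(U)-\mu(U)=\F_\e(u)+\sum_{\text{fine}}I(P_k)+\sum_{\text{plain}}\Big(\frac1{p'}q_k|c_k|+O(R_k)\Big)+O(\mathcal R)+o(\eta).
\]

If $n=2$, the sum over plain cells is $O(\e^2\log\frac1\e)=o(\eta)$.

If $n\ge3$ and $p<n$, we use the refined corrector. In plain cells $q|c_k|\lesssim R_k$. In fine cells
\[
I(P_k)=(\kappa+O(\theta))\,\delta\,\e^n\gamma_k^{n'}t_k^{(p-1)n'}|\xi_k|^b .
\]
By the ergodic theorem and the $C^1$ convergence of $u$, the two sums add up to $\eta\G(u_0)+O(\theta^c\eta)+o(\eta)$. We then let $\theta\to0$.

If $p=n\ge3$, the sum over plain cells equals
\[
\frac{\delta}{n(n\omega_n)^{1/(n-1)}}\sum_k\e^n\gamma_k^{n'}t_k^n\log\frac{s_k}{\e^n}+O(\delta).
\]
The ratio $\log(s_k/\e^n)/(n\log\frac1\e)$ is bounded, and it tends to $1$ where $\nabla u_0\ne0$. In case (b), a cell meeting $\{\nabla u_0=0\}$ has $s_k\le\osc_{Q_k}\sigma+C_0\e$. By Proposition A, the ratio then tends to $1-\frac1n$ in measure on that set. In case (a), the proviso makes that set irrelevant. So the sum is $\eta\G(u_0)+o(\eta)$.

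Finally, $\mathcal R=0$ in case (a) and for constant $\gamma_k$, while $\mathcal R=o_P(\eta)$ in case (b). With \eqref{eq:D} and \eqref{eq:main}, this proves Key Lemma I. \hfill$\Box$

\section{Proof of Key Lemma II}

We are now in case (b), so $u=u_0$, and we assume (N). We write the proof for $Z=\{0\}$. With several critical points, each ball or annulus centered at $0$ is replaced by the union of its translates, and means are taken on each component. By (N),
\[
|\sigma|\simeq|x|,\qquad\A\simeq|x|^{2-p'},\qquad|\nabla\A|\lesssim|x|^{1-p'},\qquad m\simeq\dist(\cdot,\partial D).
\]
In an inner cell, $s_k\simeq|x_k|+\e$, $m\simeq t_k$, $o_k\lesssim t_k$ and $|u^\e|\lesssim t_k$.

\subsection{Linearization in one cell}

Put $v=u^\e-U$. In an active cell, let $v_k$ be the mean of $v$ on $B_{\e/4}\setminus B_{\e/8}$, and put
\[
\bar v=v-\chi_{\e/8}(v-v_k),\qquad c^\e=\frac{(p-1)\gamma_kt_k^{p-2}}{1-g_k(\rho_k)} .
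\]
In the other cells put $\bar v=v$ and $c^\e=0$. The function $\bar v$ does not depend on the choice of corrector.

Let $\psi\in C^1(\overline D)$ vanish on $\partial D$. Suppose that on each $Q_k\cap D$
\begin{equation}\label{eq:T}
|\psi|\le M_km,\quad|\nabla\psi|\le M_k|\nabla u|,\quad|\dv(\A\nabla\psi)|\le M_k,\quad\osc\nabla\psi\le M_ks_k^{p'-1}(\e/s_k)^{3/4},
\end{equation}
the last two conditions being required only in inner cells. In an active cell put $\psi_k=\psi(x_k)$ and
\begin{gather*}
\dot t=-\frac{\psi_k}{1-g(\rho)},\qquad\dot q=(p-1)q\frac{\dot t}t=-c^\e\e^n\psi_k,\qquad\Psi=\psi-\chi_\rho(\psi-\psi_k)+\dot t\,(g-g(\rho))_+,\\
\Phi_k=\int_Q\big[A(\nabla U)\cdot\nabla\Psi-\sigma\cdot\nabla\psi-\mathbf 1_{B_\rho}\dot t\,\tau\cdot\nabla g\big]-\dot q\,c_k .
\end{gather*}
In the other cells put $\Psi=(1-w_k)\psi$. Let $e_k^0$ be the quantity $e_k$ for the plain corrector with the same $\theta$. Let $E_k'=E_k+\e^ns_k^{p'}(\e/s_k)^{7/4}$ in inner cells, and $E_k'=E_k$ in boundary cells.

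\head{Proposition D.}{\it For every $\vartheta>0$,
\begin{equation}\label{eq:lin}
\int_D\A\nabla\psi\cdot\nabla\bar v+c^\e\psi\bar v=\mathcal N(\psi)-\sum_{\text{active}}\Phi_k+\sum_k\mathrm{err}_k,
\end{equation}
where
\[
|\mathrm{err}_k|\le M_k\big(C_\vartheta e_k+\vartheta(e_k^0+R_k)+C_\vartheta E_k'\big)+o(\eta)\e^n|\psi_k|,
\]
the last term occurring only in active cells. The value of $\theta$ and the type of cell may be chosen separately in each cell. Moreover:

{\rm(i)} in a plain cell, $\Phi_k=-\dot qc_k+O(M_kR_k)$;

{\rm(ii)} in a fine cell, $\Phi_k=DK(\xi_k,q_k)[\nabla\psi(x_k),\dot q]+M_k(O(\theta)+o(1))\delta^n$.}

\head{Proof:}
For $\zeta_0\ne0$ let $\mathcal Q(\zeta)=A(\zeta)-A(\zeta_0)-DA(\zeta_0)(\zeta-\zeta_0)$. Then
\begin{equation}\label{eq:Q}
|\zeta_0|\,|\mathcal Q(\zeta_2)-\mathcal Q(\zeta_1)|\le\vartheta|V(\zeta_1)-V(\zeta_0)|^2+C_\vartheta|V(\zeta_2)-V(\zeta_1)|^2 .
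\end{equation}
To see this, normalize $|\zeta_0|=1$ and regard $\mathcal Q$ as a function of $V$. It is continuous, it is $o(|V|^2)$ at infinity, and near $V(\zeta_0)$ it is $C^2$ with vanishing value and gradient at that point. If $|V(\zeta_2)-V(\zeta_1)|$ is a small enough multiple of $|V(\zeta_1)-V(\zeta_0)|$, these facts bound the left side by the first term. Otherwise $|\mathcal Q|\lesssim|V-V(\zeta_0)|^2$ bounds it by the second.

Since $\Psi$ vanishes on the holes, $\int A(\nabla u^\e)\cdot\nabla\Psi-f\Psi=0$. Also $\int\sigma\cdot\nabla\psi-f\psi-h\psi=-\mathcal N(\psi)$. Write $X\approx Y$ if $X-Y$ satisfies the bound for $\mathrm{err}_k$. It suffices to prove in each cell that
\begin{equation}\label{eq:cell}
\int_QA(\nabla u^\e)\cdot\nabla\Psi-f\Psi\approx\int_Q\big[\sigma\cdot\nabla\psi-f\psi-h\psi+\A\nabla\psi\cdot\nabla\bar v+c^\e\psi\bar v\big]+\Phi_k,
\end{equation}
with $\Phi_k=0$ if the cell is not active.

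In a cell which is not active, apply \eqref{eq:Q} with $\zeta_0=\zeta_1=\nabla u$ on $\{w_k=0\}$. In a boundary cell, all integrands on $\{w_k>0\}$ are $O(M(1+|\nabla u^\e|^p+\e^p|\nabla w_k|^p))$, and they contribute $O(M(e_k+\e^{n+p}))$. There we also have $|h\psi|\lesssim M\e^p$. This proves \eqref{eq:cell} in these cells.

Now let the cell be active. Then $|\dot t|\lesssim Mt$ and $|\dot q|\lesssim Mq$. By \eqref{eq:young} and \eqref{eq:tail},
\begin{equation}\label{eq:small}
M\int_{Q\setminus B_\rho}\hat\tau\,|\nabla v|\approx0 .
\end{equation}
Since $\int_{B_\rho}\tau\cdot\nabla g=q(1-g(\rho))$, the definition of $\Phi_k$ gives
\begin{equation}\label{eq:one}
\int_QA(\nabla U)\cdot\nabla\Psi=\int_Q\sigma\cdot\nabla\psi-q\psi_k+\Phi_k+\dot qc_k .
\end{equation}
We estimate $\int(A(\nabla u^\e)-A(\nabla U))\cdot\nabla\Psi$ in three regions.

In $B_\rho\setminus B_a$, use \eqref{eq:Q} with $\zeta_0=t\nabla g$, $\zeta_1=\nabla U$ and $\zeta_2=\nabla u^\e$. Here $DA(\zeta_0)\nabla\Psi=(\dot q/q)\tau$. So the integral is
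\[
\approx\dot q\Big(\nu(v)-\fint_{\partial B_\rho}v\Big).
\]
We have $|\fint_{\partial B_\rho}v-v_k|\lesssim\int_{Q\setminus B_\rho}|y|^{1-n}|\nabla v|$, so by \eqref{eq:small} we may replace the spherical mean by $v_k$. Next, $\nu(v)=\nu(u^\e)-(u_k+t)-c_k$ and $|\dot q|\nu(u^\e)\lesssim Me_k$. A Taylor expansion of $m^{p-1}$ at $x_k$ gives
\[
t^{p-1}|u_k+t|\lesssim\e\osc_Q\nabla u+t^{p-2}o_k^2\lesssim\e^{-n}E_k .
\]
Hence this region contributes $\approx-\dot qv_k-\dot qc_k$.

In $B_{2\rho}\setminus B_\rho$ we have $|\nabla\Psi|\lesssim Ms^{p'-1}$. By \eqref{eq:V} and \eqref{eq:young}, this region contributes $\approx0$.

Outside $B_{2\rho}$, use \eqref{eq:Q} with $\zeta_0=\nabla u$. The integral is $\approx\int_{Q\setminus B_{2\rho}}\A\nabla\psi\cdot\nabla v$. Let $\hat v=v-\chi_\rho(v-(v)_{B_{2\rho}\setminus B_\rho})$. Since $|\A\nabla\psi|\lesssim Ms$, Poincar\'e's inequality and \eqref{eq:small} show that this is $\approx\int_Q\A\nabla\psi\cdot\nabla\hat v$. The function $\hat v-\bar v$ is supported in $\overline B_{\e/4}$, and its $L^1$ norm is $O(\e\int_{Q\setminus B_\rho}|\nabla v|)$. Integrating by parts and using \eqref{eq:T} and \eqref{eq:small}, we may replace $\hat v$ by $\bar v$.

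It remains to compare the terms of order zero. By \eqref{eq:T}, $|\int_Q(\psi-\psi_k)|\lesssim ME_k'$. Also $c^\e|v_k|\lesssim1$, $c^\e|\psi|\lesssim M$ and $\int_Q|\bar v-v_k|\lesssim\e\int_{Q\setminus B_\rho}|\nabla v|$. Hence
\[
-\dot qv_k=c^\e\e^n\psi_kv_k\approx\int_Qc^\e\psi\bar v .
\]
Since $\osc_Qh\cdot\osc_Q\psi\lesssim Mt^{p-2}o_k^2$, we also have $q\psi_k\approx\int_Qh\psi$. Finally $\int_Qf(\Psi-\psi)\approx0$, by \eqref{eq:g} and the line following it. Adding these relations to \eqref{eq:one} proves \eqref{eq:cell}.

In a plain cell, the integrand of $\Phi_k$ is $O(Ms^{p'})$ and is supported in $B_{2\rho}$. This gives (i). In a fine cell, put $\dot\xi=\nabla\psi(x_k)$ and
\[
\dot P=(1-\chi_\rho)\dot\xi\cdot y+(\dot t/t)\,(G_q-G_q(\rho))_+ .
\]
Freezing $\nabla u$ and $\nabla\psi$ at $x_k$ changes $\Phi_k$ by $M\,o(\delta^n)$. The frozen expression is
\[
\int\big[A(\nabla P_k)\cdot\nabla\dot P-A(\xi)\cdot\dot\xi-\mathbf 1_{B_\rho}(\dot t/t)|\nabla G_q|^p\big]-\dot qc_k .
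\]
Since $\int_{|y|>\rho}|\nabla G_q|^p=qG_q(\rho)$, this equals $\frac d{d\ell}|_{\ell=0}I(P_k+\ell\dot P)$. Now (ii) follows from \eqref{eq:env}. \hfill$\Box$

\subsection{The adjoint problem and the noise}

Fix $r_0$ with $B_{2r_0}\subset D$, and set
\[
r_j=8^{-j}r_0,\qquad\Lambda_j=r_j^{n+p'},\qquad\Pi_j=\eta\,\Lambda_j^{1/2}r_j^{1/4}.
\]
Let $D_0=D\setminus B_{r_1}$, and $D_j=B_{r_j}\setminus B_{r_{j+1}}$ for $j\ge1$.

Let $L^\e\psi=-\dv(\A\nabla\psi)+c^\e\psi$. We have $0\le c^\e\lesssim m^{p-2}$ and $|x|^{2-p'}\gtrsim|x|^2$. By Hardy's inequalities at $0$ and at $\partial D$, the forms of $L$ and $L^\e$ are bounded and uniformly coercive on $H$. The coefficient of $\nabla\psi$ in $\G'(u_0)\psi$ is $O(|x|^{-1/(n-1)})$. Since $|x|^{p'-2n'}$ is integrable for $n\ge3$, we have $\G'(u_0)\in H^*$.

Let $\psi\in H$ solve $L^\e\psi=z$ or $L\psi=z$, where $z$ is bounded and
\begin{equation}\label{eq:z}
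\|z\|_{H^*}^2+\sum_j\Lambda_j\sup_{D_j}|z|^2\lesssim1 .
\end{equation}
This holds in particular if $|z|\le1$. After rescaling $D_j$ to unit size and dividing by $r_j^{2-p'}$, the equation is uniformly elliptic with Lipschitz leading coefficients. Near $\partial D$, $|\psi|$ is a subsolution of $-\dv(\A\nabla\,\cdot)=|z|$. So there $|\psi|\lesssim m$, and the term of order zero is bounded. Local boundedness and the $W^{2,r}$ estimates [GT, Chapters 8 and 9] now give numbers $M_j$ such that, on a fixed enlargement of $D_j$,
\begin{equation}\label{eq:M}
\frac{|\psi|}m+|z|+r_j^{1-p'}\big(|\nabla\psi|+r_j^{3/4}[\nabla\psi]_{C^{3/4}}\big)\le M_j,\qquad\sum_j\Lambda_jM_j^2\lesssim1 .
\end{equation}
Indeed, $\Lambda_j^{1/2}M_j$ is bounded by the local $H$ norm of $\psi$ plus the local value of $\Lambda_j^{1/2}\sup|z|$. Thus \eqref{eq:T} holds with $M_k\lesssim M_j$ for $x_k\in D_j$, as long as $r_j\gg\e$.

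Next we bound the noise. Extend $\psi$ across $\partial D$ to a compactly supported function of the same regularity. Then $\mathcal N(\psi)=\int N\cdot\nabla\psi$. For a cube $Q'$ of side $l\le C$, independence gives
\[
\E\Big|\fint_{Q'}N\Big|^2\lesssim\e^n\int_D(l+\dist(x,Q'))^{2-2n}dx .
\]
For $n\ge3$ and $l<\e$ we use \eqref{eq:mom} instead. In all cases the bound is $O(\bar\e^2/l)$. Let $Y$ be a field supported in a fixed cube of side $Cr$. Expanding $Y$ in differences of averages over dyadic subcubes, we get
\[
\Big|\int N\cdot Y\Big|\le\big(\sup|Y|+r^{2/3}[Y]_{C^{2/3}}\big)\,\mathcal K(r),\qquad
\mathcal K(r)=C\sum_{i\ge0}2^{-2i/3}\sum_{Q'\text{ of generation }i}\Big|\int_{Q'}N\Big| .
\]
Thus $\E\mathcal K(r)\lesssim\bar\e\,r^{n-1/2}$. Since $n+p'\ge4$, it follows that $r_j^{p'-1}\E\mathcal K(r_j)\lesssim\bar\e\Lambda_j^{1/2}r_j^{1/2}$.

For the plain corrector with $\theta=1$, \eqref{eq:mom} and \eqref{eq:R} give, in cells near $0$,
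\[
\E\big(R_k+E_k'+q_k|c_k|\big)\lesssim\e^n\big(\eta\,s_k^{p'-3/2}+\eta^2\big).
\]
If $\Lambda_j\ge\eta^2$, then $r_j\ge\e^{3/4}$, and the sum of these bounds over $|x_k|<r_j$ is $O(\eta\Lambda_j^{1/2}r_j^{1/2})$. By Markov's inequality, the following hold together with probability at least $1-C/K_0$:
\begin{equation}\label{eq:good}
\begin{gathered}
\mathcal R\le K_0\E\mathcal R,\qquad r_j^{p'-1}\mathcal K(r_j)\le K_0\bar\e\Lambda_j^{1/2}r_j^{1/4}\quad(j\ge0),\\
\sum_{|x_k|<r_j}\big(R_k+E_k'+q_k|c_k|\big)\le K_0\Pi_j\quad(j\ge1,\ \Lambda_j\ge\eta^2).
\end{gathered}
\end{equation}
From now on we fix $K_0$, allow constants to depend on it, and let $\e\to0$ along values for which \eqref{eq:good} holds. It suffices to prove the two bounds of Key Lemma II in this deterministic setting. The sum of $R_k+E_k'+q_k|c_k|$ over all cells is then $O(\eta)$, and $\sum_kE_k'=o(\eta)$.

Take a smooth partition of unity adapted to the sets $D_j$. By \eqref{eq:M}, the $j$-th piece of $\mathcal N(\psi)$ is $O(\bar\e r_j^{1/4})$. This proves the first bound of Key Lemma II.

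\subsection{The estimate near the critical point}

In this subsection we use the plain corrector with $\theta=1$. Let $\mathcal E_0=\sum_ke_k$, so that $\mathcal E_0\lesssim\eta$, and let $\mathcal E_j=\sum_{|x_k|<r_j}e_k$ for $j\ge1$. On the annulus $O_j=B_{r_j/2}\setminus B_{r_j/4}$ define
\[
\bar c_j=\fint_{O_j}\bar v,\qquad\Omega_j=r_j^{-p'}\fint_{O_j}|\bar v-\bar c_j|,\qquad X_j^2=\Lambda_j\Omega_j^2+r_j^n\bar c_j^{\,2}.
\]

\head{Proposition E.}{\it Let $J$ be the last index with $\Lambda_J\ge\eta^2$. Then
\[
\sum_{j\le J}X_j^2\lesssim\eta^2,\qquad\mathcal E_J=o(\eta^2),\qquad\sum_{j_0\le j\le J}\frac{\mathcal E_j^2}{\Lambda_j}\le C\eta^2r_{j_0}^{1/2}+o(\eta^2)\quad\text{for each }j_0 .
\]}

\head{Proof:}
Fix a small $\varpi\in(0,1)$. For the moment, let $J$ be the last index such that $\Lambda_j\ge\eta^2$ and $\mathcal E_j\le\varpi^2\Lambda_j$ for all $j\le J$. Then $J\to\infty$ as $\e\to0$. Put $X^2=\sum_{j\le J}X_j^2$.

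Poincar\'e's inequality in each cell bounds $\nabla\bar v$ in the mean by $\nabla v$ outside the balls $B_{\e/8}(x_k)$, where $U=u$. For $0<\ell\le1$ we have $\int_{B_{r_j}}\varphi^*_{|\sigma|}(\ell r_j)\lesssim\ell^2\Lambda_j$. Using \eqref{eq:young} with $\ell=(\mathcal E_j/\Lambda_j)^{1/2}$, we get for $j\le J$
\begin{equation}\label{eq:grad}
r_j\int_{B_{r_j/2}}|\nabla\bar v|\lesssim(\Lambda_j\mathcal E_j)^{1/2},\qquad\text{and hence }\Omega_j\lesssim1 .
\end{equation}

\emph{A Caccioppoli inequality.} Take $0\le\zeta\le1$ with $\zeta=1$ on $B_{r_j/4}$, $\zeta=0$ outside $B_{r_j/2}$ and $|\nabla\zeta|\lesssim1/r_j$. We choose $\zeta$ constant on each ball $B_{\e/4}(x_k)$. Let $\phi=u^\e-\hat U-\bar c_j(1-\sum_kw_k)$. On the holes in the support of $\zeta$ we have $\phi=u^\e$, so $u^\e-\zeta\phi$ is admissible. The variational inequality and the equation for $\Sigma$ give
\[
\int\zeta\,(A(\nabla u^\e)-\Sigma)\cdot\nabla\phi+\mu(\zeta u^\e)\le\int|A(\nabla u^\e)-\Sigma|\,|\nabla\zeta|\,|\phi| .
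\]
On the left, $\nabla\phi=\nabla v+\sum_k(\bar c_j-d_k)\nabla w_k$. On the right, $\phi=\bar v-\bar c_j$ and $U=u$ wherever $\nabla\zeta\ne0$. Apply \eqref{eq:V}, \eqref{eq:young}, \eqref{eq:w}, Proposition C and \eqref{eq:good}. With $\bar a=r_j^{p'-1}$, we obtain
\[
\mathcal E_{j+1}\le\vartheta\mathcal E_j+C_\vartheta\Big(\Pi_j+r_j^n\bar c_j^{\,2}+\int_{O_j}\varphi_{\bar a}\big(|\bar v-\bar c_j|/r_j\big)\Big).
\]
Apply Poincar\'e's inequality on small pieces of $O_j$. For any $\vartheta'>0$, it bounds the last integral by
\[
\vartheta'\int_{O_j}\varphi_{\bar a}(|\nabla\bar v|)+C_{\vartheta'}r_j^n\varphi_{\bar a}(\bar a\Omega_j)\le C\vartheta'\mathcal E_j+C'_{\vartheta'}\Lambda_j\Omega_j^2 .
\]
Hence $\mathcal E_{j+1}\le\vartheta\mathcal E_j+C_\vartheta(\Pi_j+X_j^2)$ for every $\vartheta>0$. Choose $\vartheta=\frac12\Pi_{j+1}/\Pi_j$, which does not depend on $j$, and iterate. We get
\begin{equation}\label{eq:iter}
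\mathcal E_j\le C\Pi_j+\mathcal X_j\quad(j\le J),\qquad\text{where }\mathcal X_j\ge0,\quad\sum_{j\le J}\mathcal X_j\lesssim X^2 .
\end{equation}
Since $\mathcal E_j\le\varpi^2\Lambda_j$, this implies
\begin{equation}\label{eq:sq}
\sum_{j_0\le j\le J}\mathcal E_j^2/\Lambda_j\lesssim\eta^2r_{j_0}^{1/2}+\varpi^2X^2 .
\end{equation}
The sequence $\mathcal E_j$ is nonincreasing. Averaging \eqref{eq:iter} over the last $l$ indices gives $\mathcal E_J\le C_l\Pi_J+CX^2/l$. As $\Pi_J\le r_J^{1/4}\Lambda_J$ and $l$ is arbitrary,
\begin{equation}\label{eq:EJ}
\mathcal E_J=o(X^2+\Lambda_J).
\end{equation}

\emph{Duality.} Let $L^\e\psi=z$, where $z$ satisfies \eqref{eq:z} and $|z|\lesssim M_J$ on $B_{r_J}$. We flatten $\psi$ near $0$ by setting
\[
\psi^\flat=\psi-\chi_{r_J/8}\big(\psi-(\psi)_{B_{r_J/4}\setminus B_{r_J/8}}\big).
\]
This function satisfies \eqref{eq:T} with $M_k\lesssim M_j$ in $D_j$ for $j<J$, and with $M_k\lesssim M_J$ in $B_{r_J}$. Also $\sum\e^n|\psi^\flat(x_k)|\lesssim1$.

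The function $L^\e\psi^\flat-z$ is $O(M_J)$ and is supported in $\overline B_{r_J/4}$. Its integral is $\int c^\e(\psi^\flat-\psi)$, which is bounded by $Cr_J\int_{B_{r_J}}|\nabla\psi|\lesssim\Lambda_J^{1/2}$. Write $\bar v=(\bar v-\bar c_J)+\bar c_J$ and use \eqref{eq:grad}. Then
\begin{equation}\label{eq:flat}
\Big|\int(L^\e\psi^\flat-z)\,\bar v\Big|\lesssim\mathcal E_J^{1/2}+r_J^{p'/2}X .
\end{equation}
On the other hand, Proposition D with $\vartheta=1$, \eqref{eq:M}, \eqref{eq:good} and \eqref{eq:sq} give
\begin{equation}\label{eq:dual}
\Big|\int L^\e\psi^\flat\,\bar v\Big|\lesssim\eta+\sum_{j\le J}M_j(\mathcal E_j+\Pi_j)\lesssim\eta+\varpi X .
\end{equation}
Assuming $X>0$, we choose
\[
z=X^{-1}\Big[\Omega_j\Big(\operatorname{sgn}(\bar v-\bar c_j)-\fint_{O_j}\operatorname{sgn}(\bar v-\bar c_j)\Big)+\bar c_j\Big]\quad\text{on }O_j,\quad j\le J,
\]
and $z=0$ elsewhere. Poincar\'e's inequality on each $O_j$ and the Cauchy--Schwarz inequality give \eqref{eq:z}, and $\int z\bar v\simeq X$. By \eqref{eq:EJ}, \eqref{eq:flat} and \eqref{eq:dual},
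\[
X\le C\eta+C\varpi X+o(X+\Lambda_J^{1/2}).
\]
For small $\varpi$ it follows that $X\le C\eta+o(\Lambda_J^{1/2})$, with $C$ independent of $\varpi$.

Since $\eta^2\le\Lambda_J$, \eqref{eq:EJ} now gives $\mathcal E_{J+1}\le\mathcal E_J=o(\Lambda_{J+1})$. So the condition which fails at $J+1$ is $\Lambda_{J+1}\ge\eta^2$. Thus, for small $\e$, $J$ is the index in the statement. Then $\Lambda_J\simeq\eta^2$, $X\lesssim\eta$ and $\mathcal E_J=o(\eta^2)$. The last assertion follows from \eqref{eq:sq}, because $\varpi$ is arbitrarily small. \hfill$\Box$

\subsection{Passage to the limit}

For the plain corrector, $\|v-\bar v\|_{L^1}\lesssim\e\|\nabla v\|_{L^1}$. By \eqref{eq:young} and the bound on $\|\nabla U\|_{L^p}$, this is at most $C\vartheta\eta+C_\vartheta\e^\beta$. With \eqref{eq:L1}, we obtain
\[
\|u^\e-u_0-\bar v\|_{L^1}=o(\eta).
\]

Let $|z^\e|\le1$, and fix $j_0$ and $\theta$. In cells with $|x_k|<r_{j_0}$, use the plain corrector with parameter $1$. In the remaining cells, use the refined corrector with parameter $\theta$ if $n\ge3$ and $p<n$, and the plain corrector otherwise. Define $c^\e$ accordingly. Let $\psi^\e=(L^\e)^{-1}z^\e$ and $\phi^\e=L^{-1}z^\e$.

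We have $c^\e m\rightharpoonup(p-1)\alpha_0m^{p-1}$ weakly-$*$. Along any subsequence on which $z^\e$ converges weakly-$*$ to some $z$, both $\psi^\e$ and $\phi^\e$ converge weakly in $H$ to $L^{-1}z$. By \eqref{eq:M}, they also converge in $C^{1,2/3}_{loc}(\overline D\setminus\{0\})$. We pass to such a subsequence.

By \eqref{eq:flat} and Proposition E, $\int z^\e\bar v=\int L^\e(\psi^\e)^\flat\,\bar v+o(\eta)$. We apply Proposition D to $(\psi^\e)^\flat$ and treat its terms in turn.

\emph{The noise.} For $j<j_0$, the $j$-th pieces of $\mathcal N((\psi^\e)^\flat)$ and $\mathcal N(\phi^\e)$ differ by $o(\eta)$, by the $C^{1,2/3}$ convergence. The remaining pieces add up to $O(\eta r_{j_0}^{1/4})$.

\emph{The cells with $|x_k|<r_{j_0}$.} Take $\vartheta=1$. By \eqref{eq:M}, \eqref{eq:good} and Proposition E,
\[
\sum\big(|\Phi_k|+|\mathrm{err}_k|\big)\lesssim\sum_{j_0\le j\le J}M_j(\mathcal E_j+\Pi_j)+o(\eta)\lesssim\eta r_{j_0}^{1/4}+o(\eta).
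\]

\emph{The other cells.} Here $M_k\le C(j_0)$. By \eqref{eq:D} and \eqref{eq:main},
\[
\sum|\mathrm{err}_k|\le C(j_0)(C_\vartheta\theta^c+\vartheta)\eta+o(\eta).
\]
The term with $\theta^c$ is absent if $n=2$ or $p=n$. It remains to sum the $\Phi_k$, using $\dot t=-(1+o(1))\psi_k$.

If $n=2$, Proposition D(i) gives $\sum|\Phi_k|=o(\eta)$. If $p=n\ge3$, it gives
\[
\Phi_k=-n(n\omega_n)^{-1/(n-1)}\,\eta\,\e^n\gamma_k^{n'}t_k^{n-1}\psi_k+o(\eta)\e^n .
\]
If $n\ge3$ and $p<n$, the plain cells contribute at most $C(j_0)\theta^c\eta+o(\eta)$. In a fine cell, by Proposition D(ii), $\Phi_k$ equals
\[
\kappa\,\eta\,\e^n\gamma_k^{n'}\,\frac d{d\ell}\Big|_{\ell=0}\Big[(t_k-\ell\psi_k)^{(p-1)n'}\,|\xi_k+\ell\nabla\psi^\e(x_k)|^b\Big]
\]
up to an error $C(j_0)(\theta+o(1))\eta\e^n$. In each case, the ergodic theorem shows that $\eta^{-1}\sum\Phi_k$ converges to the part of $\G'(u_0)L^{-1}z$ coming from $D\setminus B_{r_{j_0}}$, up to an error that vanishes with $\theta$. The part coming from $B_{r_{j_0}}$ tends to $0$ as $j_0\to\infty$.

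Letting $\e\to0$, then $\theta\to0$, then $\vartheta\to0$, and finally $j_0\to\infty$, we conclude that
\[
\int z^\e(u^\e-u_0)=\mathcal N(\phi^\e)-\eta\,\G'(u_0)\phi^\e+o(\eta).
\]
The sequence $z^\e$ was arbitrary, and \eqref{eq:good} has probability at least $1-C/K_0$. This proves Key Lemma II. \hfill$\Box$

\noindent{\bf Note on Section 3.2.} For general $\xi$, the constant vector in the definition of a flux is $A(\xi)$: the compactly supported divergence free field is $S-A(\xi)-\tau_q$. For $|\xi|=1$, the case in which Proposition B is proved, $A(\xi)=\xi$. Rescaling produces $A(\xi)$, as used in Proposition C.
\end{document}
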